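# A short proof of the sparse Kahane–Salem–Zygmund theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbosa, Núñez-Alarcón, Raposo and Santos determined, up to a factor $n^{o(1)}$, the least norm of an $m$-linear form on $\ell_{p_1}^n\times\dots\times\ell_{p_m}^n$ that has at least $n^d$ nonzero coefficients, all of modulus one. We give a short, self-contained proof of their full theorem. For the upper bound we test a random form on vectors with entries $0,\pm1$, and replace every support that is too large for a union bound by the whole coordinate set. All the lower bounds come from one choice of test vectors. The proof also reduces the loss $n^{o(1)}$ to $(\log n)^{m+1}$, with constants depending only on $m$.

## 1. Introduction

Fix $m\ge2$, exponents $p_1,\dots,p_m\in[2,\infty]$ and a field $\mathbb K\in\{\mathbb R,\mathbb C\}$. Write $[n]=\{1,\dots,n\}$, $u_+=\max\{u,0\}$, and

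$$t_j=\frac1{p_j}\in[0,\tfrac12],\qquad \sigma_I=\sum_{j\in I}t_j\quad(I\subset[m]),\qquad \sigma=\sigma_{[m]}.$$

A *unimodular form with support* $\Lambda\subset[n]^m$ is a form

$$T(x_1,\dots,x_m)=\sum_{\mathbf i\in\Lambda}\varepsilon_{\mathbf i}\,x_1(i_1)\cdots x_m(i_m),\qquad \varepsilon_{\mathbf i}\in\mathbb K,\quad|\varepsilon_{\mathbf i}|=1 .$$

Let $K(n,N)$ be the least norm on $\ell_{p_1}^n\times\dots\times\ell_{p_m}^n$ of such a form with $|\Lambda|\ge N$. For $0\le d\le m$ put

$$
\alpha(d)=\begin{cases}
d\,\dfrac{m+1-2\sigma}{2m}, & \sigma\le\frac12,\\[3mm]
\max\Big\{0,\ \dfrac{d+1}2-\sigma,\ \displaystyle\max_{I:\ 1/2\le\sigma_I<1}(d-m+|I|)_+(1-\sigma_I)\Big\}, & \sigma\ge\frac12 .
\end{cases}
$$

Both formulas give $d/2$ when $\sigma=\frac12$. Throughout, the constants implicit in $\lesssim$ and $\gtrsim$ depend only on $m$.

**Theorem.** *Let $n\ge2$ and $1\le N\le n^m$ be integers, and let $d=\log N/\log n$. Then*

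$$n^{\alpha(d)}\ \lesssim\ K(n,N)\ \lesssim\ n^{\alpha(d)}(\log n)^{m+1}.$$

*If $\sigma\le\frac12$ or $d=m$, the logarithmic factor can be omitted.*

This contains the main theorem of Barbosa, Núñez-Alarcón, Raposo and Santos.

**Corollary** ([2, Theorem 1.1]). *Fix $d\in[1,m]$. There are $c>0$ and, for every $\eta>0$, a constant $C_\eta$ such that*

$$c\,n^{\alpha(d)}\le K(n,\lfloor n^d\rfloor)\le C_\eta\, n^{\alpha(d)+\eta}\qquad(n\ge2).$$

*One may take $\eta=0$ if $\sigma\le\frac12$ or $d=m$. If $N_n\in\{1,\dots,n^m\}$ and $\log N_n/\log n\to d$, then $\log K(n,N_n)/\log n\to\alpha(d)$.*

*Proof.* The function $\alpha$ is $1$-Lipschitz on $[0,m]$, and $n^d/2\le\lfloor n^d\rfloor\le n^d$. So replacing $d$ by $\log\lfloor n^d\rfloor/\log n$ changes $n^{\alpha(d)}$ by a factor of at most $2$, and the bounds follow from the Theorem. The limit follows from the Theorem and the continuity of $\alpha$. ∎

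### Previous work

The case $d=m$ is the multilinear Kahane–Salem–Zygmund inequality [1, 6, 9]. Bayart [4] asked for which $p$ the norm can be $n^{o(1)}$ when all $p_j=p$, and proved a necessary condition. Barbosa, Pellegrino, Raposo and Teixeira [3] solved that problem.

The only proof of the Corollary that I know of is in [2, Section 3], and it extends the method of [3]. Its upper bound has three stages.

1. It constructs a support all of whose subsets satisfy an entropy-weighted sparsity condition. This takes a first-moment computation in two regimes, a linear-fractional optimization lemma, and a compactness argument to obtain a uniform gap.
2. It chooses signs in a second random experiment, using nets on tori.
3. It sums over dyadic blocks.

The lower bounds in [2] are deduced from the multilinear Hardy–Littlewood inequalities of Praciano-Pereira [12] and of Dimant and Sevilla-Peris [7].

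### What is new

The main contribution is the proof.

* Stages 1 and 2 are replaced by one Chernoff-and-union-bound argument (Lemma 1) and the evaluation of an affine function at two points (Lemma 2). The idea that makes this enough is a rule for enlarging boxes: *replace a side by $[n]$ exactly when its size exceeds the bound to be proved.* No condition on arbitrary subsets of the support, no small parameters and no compactness are needed.
* No Hardy–Littlewood inequality is used. All the lower bounds come from testing the form on powers of the degrees of its support (Lemma 3).

The statement also improves slightly. The loss is $(\log n)^{m+1}$ in place of $C_\eta n^\eta$. The constants are uniform in $N$ and in the $p_j$, so the limit statement needs no separate endpoint arguments.

The only outside facts used are the inequalities of Markov, Chebyshev, Hölder and Hoeffding, and the volume bound for nets of the Euclidean sphere.

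Several ingredients are borrowed. Treating some test vectors by concentration and the others by counting without signs goes back to Kahn and Szemerédi [8]. Reduction to vectors with entries $0,\pm1$ is standard; compare [5] and the dyadic step in [2, 3]. Boxes with one side replaced by $[n]$ occur in the work of Lucca and Pesenti [10] on the Euclidean norm of sparse random tensors. Sparse random sign matrices on $\ell_p$ spaces are used in [11]. The argument of Section 3 is classical, as is the use of Khintchine's inequality in Section 4.

In Sections 2 and 3 we construct forms with real coefficients and estimate them on real vectors. Splitting vectors into real and imaginary parts gives the complex bounds at the cost of a factor $2^m$.

## 2. The upper bound for $\sigma\ge\frac12$

Write $\alpha=\alpha(d)$. A *box* is a product $B=A_1\times\dots\times A_m$ of nonempty subsets of $[n]$, called its *sides*. With $v_j=|A_j|$, put

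$$\mu(B)=n^{d-m}\prod_{j=1}^m v_j,\qquad W(B)=n^{\alpha}\prod_{j=1}^m v_j^{t_j}\ \ge 1 .$$

Call $x=(x_1,\dots,x_m)$ *flat* if each $x_j$ is a nonzero vector in $\{0,\pm1\}^n$. Let $B_x$ be the product of the supports of the $x_j$. Then

$$W(B_x)=n^\alpha\prod_j\|x_j\|_{p_j},$$

so $W(B_x)$ is the bound we want for $|T(x)|$, up to a logarithm.

**Lemma 1.** *There is a form $T$ with coefficients $\pm1$ on a support $\Lambda$, with $|\Lambda|\ge N$, such that for every real $V\ge1$:*

*(a) if $x$ is flat and every side of $B_x$ has size at most $V$, then*

$$|T(x)|\lesssim\big(\sqrt{V\mu(B_x)}+V\big)\log n;$$

*(b) if every side of a box $B$ either equals $[n]$ or has size at most $V$, then*

$$|\Lambda\cap B|\lesssim\mu(B)+V\log n .$$

*Proof.* It suffices to treat integers $V$. Let $\delta=\min\{1,4N/n^m\}$. Choose the coefficients independently, equal to $1,-1,0$ with probabilities $\delta/2,\ \delta/2,\ 1-\delta$. If $\delta=1$, then $|\Lambda|=n^m\ge N$. Otherwise $|\Lambda|$ has mean $4N$ and variance at most $4N$, so $\mathbb P(|\Lambda|<N)\le4/9$ by Chebyshev's inequality.

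Fix $V$ and put $h=5mV\log n$. For a box $B$ let $\nu=\delta|B|\le4\mu(B)$. If $x$ is flat with $B_x=B$ and $0<\lambda\le1$, then

$$\mathbb E\,e^{\pm\lambda T(x)}=\big(1+\delta(\cosh\lambda-1)\big)^{|B|}\le e^{\lambda^2\nu},\qquad 
\mathbb E\,e^{|\Lambda\cap B|}=\big(1+\delta(e-1)\big)^{|B|}\le e^{2\nu}.$$

Take $\lambda=\min\{1,\sqrt{h/\nu}\}$, so that $\lambda\nu+h/\lambda\le2\sqrt{\nu h}+h$. Markov's inequality gives

$$\mathbb P\big(|T(x)|>2\sqrt{\nu h}+h\big)\le2e^{-h},\qquad 
\mathbb P\big(|\Lambda\cap B|>2\nu+h\big)\le e^{-h}.$$

There are at most $(2n+1)^{mV}\le n^{3mV}$ tuples $x$ in (a), and at most $(n^V+1)^m\le n^{3mV}$ boxes in (b). So the probability that any of these bad events occurs, for any $V$, is at most

$$\sum_{V\ge1}3n^{-2mV}\le3\sum_{V\ge1}16^{-V}=\frac15 .$$

Since $\frac49+\frac15<1$, the required form exists. ∎

The three terms in the definition of $\alpha$ appear in the next proof as bounds for the endpoint values of an affine function.

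**Lemma 2.** *Let $I\subset[m]$, possibly empty, satisfy $\sigma_I<1$, and put $\rho=\min\{\frac12,1-\sigma_I\}$. If $B$ is a box with $A_j=[n]$ for all $j\in I$, then*

$$n^{1-\rho}\mu(B)^\rho\le W(B).$$

*Proof.* The logarithms of both sides are affine in the variables $\log v_j\in[0,\log n]$, $j\notin I$. So we may assume that $v_j=n$ on a set $J\supset I$ and $v_j=1$ off $J$. Put $c=d-m+|J|$. Then $\mu(B)=n^c$ and $W(B)=n^{\alpha+\sigma_J}$. The claim becomes $f(\rho)\le\alpha$, where

$$f(u)=1-\sigma_J+(c-1)u .$$

Since $t_j\le\frac12$ for $j\notin J$,

$$f(\tfrac12)=\frac{d+1}2-\sigma_J-\frac{m-|J|}2\le\frac{d+1}2-\sigma\le\alpha .$$

This settles the case $\rho=\frac12$.

If $\rho<\frac12$, then $\sigma_J\ge\sigma_I>\frac12$, and $\rho$ lies between $u_0=(1-\sigma_J)_+$ and $\frac12$. If $\sigma_J<1$, then $f(u_0)=c(1-\sigma_J)\le\alpha$. If $\sigma_J\ge1$, then $f(u_0)=1-\sigma_J\le0\le\alpha$. As $f$ is affine, $f(\rho)\le\alpha$. ∎

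**Proof of the upper bound.** Let $T$ be the form of Lemma 1. We first show that

$$|T(x)|\lesssim n^\alpha\log n\,\prod_{j}\|x_j\|_{p_j}\qquad\text{for every flat }x. \tag{1}$$

Let $B=B_x$ have sides of sizes $v_j$, and put

$$W=W(B),\qquad I=\{j:\ v_j>W\}.$$

We must show that $|T(x)|\lesssim W\log n$.

*Suppose $I=\varnothing$.* Then $V=\max_jv_j$ is at most $W$. Lemma 2, with $\rho=\frac12$, gives $\sqrt{V\mu(B)}\le\sqrt{n\mu(B)}\le W$. Now (1) follows from Lemma 1(a).

*Suppose $I\ne\varnothing$.* Then $1\le W<n$. Also $\sigma_I<1$, since otherwise

$$W\ge\prod_{j\in I}v_j^{t_j}>W^{\sigma_I}\ge W .$$

Let $B'\supset B$ be the box obtained by replacing the sides indexed by $I$ with $[n]$. Let $\rho>0$ be as in Lemma 2, so that $\sigma_I\le1-\rho$. That lemma gives

$$n^{1-\rho}\mu(B')^\rho\le W(B')=W\prod_{j\in I}\Big(\frac n{v_j}\Big)^{t_j}\le W\Big(\frac nW\Big)^{\sigma_I}\le W\Big(\frac nW\Big)^{1-\rho}=n^{1-\rho}W^\rho .$$

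Hence $\mu(B')\le W$. Every side of $B'$ equals $[n]$ or has size at most $W$. By Lemma 1(b) with $V=W$,

$$|T(x)|\le|\Lambda\cap B'|\lesssim W\log n .$$

This proves (1).

Now let $y\in\mathbb R^n$ with $\|y\|_p\le1$. Expanding the moduli of its coordinates in binary gives $y=\sum_{r\ge0}2^{-r}y^{(r)}$, where $y^{(r)}\in\{0,\pm1\}^n$ and $2^{-r}|y^{(r)}|\le|y|$ coordinatewise. Therefore

$$\sum_{r\ge0}2^{-r}\|y^{(r)}\|_p\le\sum_{r\ge0}\min\{1,2^{-r}n\}\lesssim\log n .$$

Expand each of the $m$ arguments of $T$ in this way and apply (1) to each nonzero term. This gives $\|T\|\lesssim n^\alpha(\log n)^{m+1}$. ∎

Lemma 1 does not involve the exponents. Hence, for given $n$ and $N$, one form works for all $(p_1,\dots,p_m)$ with $\sigma\ge\frac12$.

## 3. The upper bound for $\sigma\le\frac12$ or $d=m$

As in [2], a full cube suffices in these cases. We include the classical estimate for completeness.

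Let $s=\lceil N^{1/m}\rceil\le n$, and let $T$ have independent uniform signs as coefficients on $[s]^m$. For Euclidean unit vectors $x_j\in\mathbb R^s$, Hoeffding's inequality gives $\mathbb P(|T(x)|>u)\le2e^{-u^2/2}$. The unit sphere of $\mathbb R^s$ has a $\frac1{2m}$-net with at most $(1+4m)^s$ points. By a union bound, some choice of signs has $|T(x)|\le C_m\sqrt s$ whenever all the $x_j$ lie in the net.

Let $L$ be the norm of this form on $(\ell_2^s)^m$. Replacing the arguments by net points one at a time gives $L\le C_m\sqrt s+L/2$, so $L\lesssim\sqrt s$. Since $\|y\|_2\le s^{1/2-t_j}\|y\|_{p_j}$ on $\mathbb R^s$, and $s\le2n^{d/m}$,

$$K(n,N)\lesssim s^{(m+1)/2-\sigma}\lesssim n^{d(m+1-2\sigma)/(2m)} .$$

If $\sigma\le\frac12$, the last exponent is $\alpha(d)$. If $d=m$, it is $\frac{m+1}2-\sigma\le\alpha(m)$. ∎

## 4. The lower bound

We use the multiple Khintchine inequality and recall its proof. Let $\xi_1,\dots,\xi_q$ be independent uniform vectors in $\{\pm1\}^n$, and let $Z=\sum_{\mathbf i}c_{\mathbf i}\,\xi_1(i_1)\cdots\xi_q(i_q)$ with $c_{\mathbf i}\in\mathbb C$. Then

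$$\mathbb E|Z|\ge3^{-q/2}\Big(\sum_{\mathbf i}|c_{\mathbf i}|^2\Big)^{1/2}. \tag{2}$$

Indeed, $\|Z\|_{L^2}^2=\sum|c_{\mathbf i}|^2$. Write $Z=\sum_a\xi_q(a)Z_a$ and expand $|Z|^4$. Only the terms whose indices match in pairs survive averaging over $\xi_q$, so

$$\mathbb E|Z|^4\le3\sum_{a,b}\mathbb E\big(|Z_a|^2|Z_b|^2\big)\le3\Big(\sum_a\|Z_a\|_{L^4}^2\Big)^2 .$$

Induction from the trivial case $q=0$ gives $\|Z\|_{L^4}^4\le3^q\|Z\|_{L^2}^4$. Hölder's inequality $\|Z\|_{L^2}^3\le\|Z\|_{L^1}\|Z\|_{L^4}^2$ then gives (2).

**Lemma 3.** *Let $I\subset[m]$ have $k\ge1$ elements, and put $\tau=\sigma_I$. Let $S$ be a unimodular $k$-linear form on $\prod_{j\in I}\ell_{p_j}^n$ whose support has $M\ge1$ points. Then*

$$
\|S\|\gtrsim\begin{cases}
M^{(k+1-2\tau)/(2k)}, & \tau\le\frac12,\\[1mm]
\max\{M^{1-\tau},\ M^{1/2}n^{1/2-\tau}\}, & \tau\ge\frac12 .
\end{cases}
$$

*Proof.* Relabel so that $I=[k]$, and let $\Lambda\subset[n]^k$ be the support. Define the degrees

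$$D_j(a)=\#\{\mathbf i\in\Lambda:\ i_j=a\},$$

so that $\sum_aD_j(a)=M$ for each $j$.

Put $s=(M/2)^{1/k}$. For each $j$, at most $s$ values of $a$ have $D_j(a)>M/s$. So at most $s^k=M/2$ points $\mathbf i\in\Lambda$ have $\min_jD_j(i_j)>M/s$. Sort the remaining points by an index $j$ that attains this minimum. After permuting the variables, we obtain $\Lambda'\subset\Lambda$ with $|\Lambda'|\ge M/(2k)$ and

$$D_1(i_1)=\min_jD_j(i_j)\le M/s\qquad(\mathbf i\in\Lambda').$$

Let $R(a)=\#\{\mathbf i\in\Lambda':\ i_1=a\}$. Then

$$\sum_aR(a)\ge\frac M{2k},\qquad R(a)\le\frac Ms,\qquad D_j(i_j)\ge R(i_1)\quad(\mathbf i\in\Lambda',\ j\in[k]). \tag{3}$$

Test $S$ on the vectors

$$x_j(a)=\xi_j(a)\,D_j(a)^{t_j},$$

where $|\xi_j(a)|=1$ and $0^0=1$. These satisfy $\|x_j\|_{p_j}=M^{t_j}$. Take $\xi_2,\dots,\xi_k$ to be independent uniform sign vectors. Then choose each $\xi_1(a)\in\mathbb K$ so that $\xi_1(a)S(e_a,x_2,\dots,x_k)\ge0$. Taking expectations and using (2) and (3), we get

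$$
\begin{aligned}
M^\tau\|S\|&\ge\sum_aD_1(a)^{t_1}\,\mathbb E|S(e_a,x_2,\dots,x_k)|\\
&\gtrsim\sum_a\Big(\sum_{\mathbf i\in\Lambda,\ i_1=a}\ \prod_{j=1}^kD_j(i_j)^{2t_j}\Big)^{1/2}
\ \ge\ \sum_aR(a)^{\tau+1/2}.
\end{aligned}
$$

If $\tau\le\frac12$, then by (3) the last sum is at least $(M/s)^{\tau-1/2}M/(2k)$. Hence

$$\|S\|\gtrsim M^{1/2}s^{1/2-\tau}\gtrsim M^{(k+1-2\tau)/(2k)}.$$

If $\tau\ge\frac12$, the last sum is at least $M/(2k)$, because the $R(a)$ are nonnegative integers. By convexity it is also at least $n\big(M/(2kn)\big)^{\tau+1/2}$. Dividing by $M^\tau$ gives the two remaining bounds. ∎

**Proof of the lower bound.** Let $T$ be unimodular with $|\Lambda|\ge N=n^d$. If $\sigma\le\frac12$, Lemma 3 with $I=[m]$ gives $\|T\|\gtrsim n^{\alpha(d)}$.

Suppose $\sigma\ge\frac12$. Testing on basis vectors gives $\|T\|\ge1$, and Lemma 3 with $I=[m]$ gives $\|T\|\gtrsim n^{(d+1)/2-\sigma}$.

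Finally, let $\frac12\le\sigma_I<1$. By the pigeonhole principle, some choice of the coordinates outside $I$ is shared by at least $\lceil n^{d-m+|I|}\rceil\ge n^{(d-m+|I|)_+}$ points of $\Lambda$. Fix the variables outside $I$ at the corresponding basis vectors. This leaves a unimodular form $S$ on $\prod_{j\in I}\ell_{p_j}^n$, and Lemma 3 gives

$$\|T\|\ge\|S\|\gtrsim n^{(d-m+|I|)_+(1-\sigma_I)} .$$

Together these estimates give $\|T\|\gtrsim n^{\alpha(d)}$. The Theorem is proved. ∎
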